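\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NV}{\mathrm{NV}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[Reduction maps and pseudo-effective boundaries]{Reduction maps and abundance for pseudo-effective boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

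\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudo-effective, and let $L$ be any pseudo-effective $\Q$-divisor. We show that $D=K_X+\Delta+L$ is numerically equivalent to an effective divisor whose Iitaka fibration is the $D$-trivial reduction map. If the asymptotic singularities of $L$ are klt, then $D$ has a numerically good minimal model. This was known for nef $L$. In particular, every pseudo-effective line bundle on a klt Calabi--Yau pair has a numerically good minimal model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every pseudo-effective divisor $D$ on a complex projective variety has a reduction map, which collapses the movable curves of $D$-degree zero. When $D$ has sections it also has an Iitaka fibration. For a log canonical divisor, abundance amounts to the agreement of these two maps. We show that they still agree, up to numerical equivalence, when an arbitrary pseudo-effective divisor is added to the boundary. The singularities of such a divisor are measured by Nakayama's asymptotic multiplicities $\sigma_E$.

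\begin{defi}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair with log discrepancy function $A_{X,\Delta}$, and let $L$ be a pseudo-effective $\Q$-divisor. The triple $(X,\Delta,L)$ is \emph{klt} if there is $\eta>0$ such that $\sigma_E(L)\le(1-\eta)A_{X,\Delta}(E)$ for every prime divisor $E$ over $X$.

A $\Q$-divisor $D$ has a \emph{numerically good minimal model} if finitely many $D$-flips and divisorial contractions take it to a divisor numerically equivalent to a semiample one.
\end{defi}

The triple is klt if $L$ is nef. For any pseudo-effective $L$, the triple $(X,\Delta,tL)$ is klt for small $t>0$, because effective $\Q$-divisors of bounded degree have log canonical thresholds bounded away from zero.

The case $L=0$ is the subject of the paper \cite{GL} of Gongyo and Lehmann, which extends work of Ambro \cite{Amb04}. Suppose that $K_X+\Delta$ has numerical dimension $\nu=0$ on the general fibre of $f\colon X\to Z$. They show that $(X,\Delta)$ has a good minimal model exactly when a suitable klt pair on a model of $Z$ has one \cite[Theorem 1.3]{GL}. This reduces the existence of good minimal models to a statement about curves \cite[Theorem 1.5]{GL}. Good minimal models have since been constructed in all dimensions by OpenAI \cite{LA}; see also Hu, Ji and Liu \cite{HJL}. The case of nef $L$ contains the Generalised Abundance Conjecture of Lazi\'c and Peternell \cite{LP}, and it was settled by OpenAI in \cite{GA}. Our main theorem removes the nefness assumption.

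\begin{thm}\label{main}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair with $K_X+\Delta$ pseudo-effective. Let $L$ be a pseudo-effective $\Q$-divisor and put $D=K_X+\Delta+L$.
\begin{enumerate}
\item There is an effective $\Q$-divisor $D'\equiv D$ with $\kappa(D')=\nu(D)$ whose Iitaka fibration is the $D$-trivial reduction map.
\item If $(X,\Delta,L)$ is klt, then $D$ has a numerically good minimal model.
\item Suppose that $(X,\Delta,L)$ is klt and that $f\colon X\to Z$ is a fibration with $\nu(D|_F)=0$ on a general fibre $F$. Then there are a smooth birational model $f'\colon X'\to Z'$ of $f$ with $\mu\colon X'\to X$, a klt pair $(Z',\Delta_{Z'})$ having a good minimal model, and $c\in\Q_{>0}$ such that
\[ cP_\sigma(\mu^*D)\equiv P_\sigma(f'^*(K_{Z'}+\Delta_{Z'})). \]
\end{enumerate}
\end{thm}

Part (1) puts no condition on the singularities of $L$. It extends the criterion for bigness proposed in \cite[Conjecture 1.4]{GL}.

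\begin{cor}\label{curves}
In the situation of Theorem \ref{main}, if $D\cdot C>0$ for every movable curve $C$, then $D$ is big.
\end{cor}

On a Calabi--Yau pair the theorem applies to every rational point of the pseudo-effective cone.

\begin{cor}\label{CY}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair with $K_X+\Delta\equiv0$. Every pseudo-effective $\Q$-divisor on $X$ has a numerically good minimal model. In particular, every rational class in $\Eff(X)$ is effective. If $h^1(\OO_X)=0$, then $X$ is a Mori dream space if and only if $\Eff(X)$ is rational polyhedral.
\end{cor}

Classical examples show that Theorem \ref{main} fails if $K_X+\Delta$ is not pseudo-effective, if the pair is only log canonical, or if $L$ has real coefficients (Remark \ref{sharp}). For real coefficients we determine exactly when nonvanishing holds.

\begin{thm}\label{real}
Let $(X,\Delta)$ be as in Theorem \ref{main} and let $L$ be a pseudo-effective $\R$-divisor. Then $D=K_X+\Delta+L$ is numerically equivalent to an effective $\R$-divisor if and only if the smallest face of $\Eff(X)$ containing $D$ has a rational class in its relative interior.
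\end{thm}

The existence of good minimal models for ordinary pairs is an input to our proof, and we do not reprove it. It is the only result we use that is at present available only in preprints. For Theorem \ref{main} it is needed only in dimensions at most $\dim X$.

Our induction follows \cite{GL} and uses their birational form of Lehmann's reduction map. It leaves the case of a divisor $P$ on a terminal Calabi--Yau variety $X$. There we compare jets on $X$ with jets on a $\mathbb P^1$-bundle over $X\times X$ by means of Frobenius. This method is due to OpenAI \cite[Sections 7--9]{LA}, \cite{GA}, and it builds on the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}.

The argument of \cite{GA} rests on the integrality of the degrees of a nef divisor on a fixed model. If $P$ is not nef, the perturbations $qP+tA$ become nef only on models that vary with $q$ and $t$, and we have no bound for the Cartier index of $P$ on them. Moreover $N_\sigma(P)$ might have irrational coefficients. We overcome the first difficulty by a subadjunction that records denominators (Lemma \ref{subadj}). It gives a lower bound for Seshadri constants independent of the index (Proposition \ref{seshadri}). For the second, we show that an irrational coefficient cannot be cancelled by passing to another model (Lemma \ref{compare}).

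Section \ref{s2} collects background. Section \ref{s3} treats the cases that follow from reduction maps and induction. Section \ref{s4} contains two estimates on local positivity. In Section \ref{s5} we combine them and prove the results above.

\section{Preliminaries}\label{s2}

\begin{conv}
Varieties are complex and projective unless stated otherwise, and boundaries have rational coefficients. A \emph{fibration} is a surjective morphism of normal varieties with connected fibres. We often use the same symbol for a divisor and its pullback. On a point every divisor is big. A statement about subvarieties \emph{through a very general point} concerns all subvarieties not contained in some fixed countable union of proper closed subsets.
\end{conv}

\subsection{Log pairs}

We use the results of \cite{BCHM} freely, together with the following three theorems.

\begin{thm}[{\cite[Theorem 11.1]{LA}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
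Let $(X,\Delta)$ be a log canonical pair, projective over $Z$. If $K_X+\Delta$ is pseudo-effective over $Z$, then $(X,\Delta)$ has a good minimal model over $Z$.
\end{thm}

For a $\Q$-factorial klt pair, such a model is reached by finitely many flips and divisorial contractions \cite[Theorem 1.9]{Bir12}.

\begin{thm}[{\cite[Theorem 1.3]{Bir23}}]\label{birkar}
For each $d$ there is an integer $m_d>0$ with the following property. Let $V$ be smooth of dimension $d$ with $K_V$ pseudo-effective. If $N$ is a big integral divisor and $N-K_V$ is pseudo-effective, then $|m_dN|$ is birational. In particular $\vol(N)\ge m_d^{-d}$.
\end{thm}

\begin{thm}[{\cite{Kaw85}, \cite[Section 9]{KP}}]\label{iitaka}
Let $V\to T$ be a fibration of smooth varieties with very general fibre $F$, and let $(V,\Gamma)$ be klt. Suppose that $\Gamma=0$ and $F$ has a good minimal model, or that $K_F+\Gamma|_F$ is big. Then
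\[\kappa(K_V+\Gamma)\ge\kappa(K_F+\Gamma|_F)+\kappa(T).\]
\end{thm}

\subsection{Pseudo-effective divisors}

A $\Q$-divisor is \emph{num-effective} if it is numerically equivalent to an effective $\Q$-divisor. Between $\Q$-factorial varieties, pushforward by a birational contraction or a generically finite surjection preserves both this property and pseudo-effectivity.

For pseudo-effective $\R$-Cartier divisors we write $D\preceq D'$ if $mD'-D$ is pseudo-effective for some $m>0$. We write $D\asymp D'$ if also $D'\preceq D$. Thus $D\asymp D'$ means that $D$ and $D'$ lie in the relative interior of the same face of the pseudo-effective cone.

On a smooth variety, $D=P_\sigma(D)+N_\sigma(D)$ is Nakayama's decomposition. For $D$ on a normal variety, $\sigma_E(D)$ is the coefficient of $E$ in the negative part of the pullback of $D$ to a resolution containing $E$. The numerical dimension $\nu$ is Nakayama's $\kappa_\sigma$.

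\begin{lem}[{\cite[III.1, III.5, V.1, V.2]{Nak}, \cite[Lemma 2.16]{GL}}]\label{sigma}
Let $D$ be a pseudo-effective $\R$-divisor on a smooth variety $W$.
\begin{enumerate}
\item $N_\sigma$ depends only on the numerical class, is homogeneous and subadditive, and vanishes on nef classes. If $D\ge0$, then $N_\sigma(D)\le D$.
\item If $0\le G\le N_\sigma(D)$, then $D-G$ is pseudo-effective and $N_\sigma(D-G)=N_\sigma(D)-G$.
\item If $D$ is pulled back by a birational morphism and $G\ge0$ is exceptional, then $N_\sigma(D+G)=N_\sigma(D)+G$.
\item If $h\colon Y\to W$ is surjective and $Y$ is smooth, then $N_\sigma(h^*D)-h^*N_\sigma(D)$ is effective and its image has codimension at least two.
\item $\nu$ is monotone for $\preceq$, and $\nu(D)=0$ if and only if $P_\sigma(D)\equiv0$. In that case $N_\sigma(D)$ is the only effective $\R$-divisor in the class of $D$.
\item Let $D$ be the pullback of an ample divisor by a fibration $W\to Z$, and let $G\ge0$ be vertical. Suppose that each prime divisor of $Z$ is dominated by a prime divisor not contained in $\Supp G$. Then $G\le N_\sigma(D+G)$.
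\end{enumerate}
\end{lem}

\begin{lem}\label{big}
A pseudo-effective $\Q$-divisor $D$ on a $\Q$-factorial variety $X$ is big in each of the following cases.
\begin{enumerate}
\item $D$ is big on a very general fibre of a fibration $f$, and $D\succeq f^*A$ with $A$ ample.
\item $D\succeq K_X+\Delta$, where $(X,\Delta)$ is klt and $K_X+\Delta$ is pseudo-effective, and the pushforward of $D$ to a minimal model of $(X,\Delta)$ is big.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $D+G$ is big for some $G\preceq D$. In (1) take a large multiple of $f^*A$. In (2) take a large multiple of the sum of the contracted divisors, each of which is $\preceq K_X+\Delta$.
\end{proof}

\subsection{Moving subvarieties}

We call a morphism $V\to W$ of smooth varieties \emph{moving} if it is generically finite onto a subvariety through a very general point.

\begin{lem}\label{moving}
Let $W$ be smooth.
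\begin{enumerate}
\item Every subvariety through a very general point has a resolution $g\colon S\to W$ such that $g^*T_W/T_S$ is generically generated by global sections.
\item If $V\to W$ is moving, then $K_V-K_W|_V$ is linearly equivalent to an effective divisor, and pseudo-effective divisors on $W$ pull back to pseudo-effective divisors on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
By stratifying the Hilbert scheme we find countably many smooth projective families over smooth bases, with maps to $W$, whose fibres include a resolution of every subvariety. Remove from $W$ the closures of the sets of critical values of these maps. If a fibre has a point mapping outside this union, tangent vectors to the base give sections that generate its normal sheaf at that point. This proves (1).

Taking determinants shows that $K_S-g^*K_W$ is effective. The ramification formula, on a model of $V$ dominating $S$, gives the same for $V$. For the last assertion, also remove the support of one effective representative of each rational big class.
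\end{proof}

\section{Reduction maps and $\wt\tau(D)$}\label{s3}

\begin{thm}[{Lehmann \cite{Leh14}; see \cite[Theorem 3.1]{GL}}]\label{red}
Let $D$ be a pseudo-effective $\R$-Cartier divisor on a normal variety $X$. There are a resolution $W\to X$ and a fibration $f\colon W\to Z$ such that
\begin{enumerate}
\item $\nu(D|_F)=0$ on a very general fibre $F$;
\item $D\cdot C>0$ for each curve $C$ through a very general point that is not contracted by $f$;
\item every fibration on a resolution of $X$ with property (2) factors birationally through $f$.
\end{enumerate}
\end{thm}

This is the \emph{$D$-trivial reduction map}, and we put $\tau(D)=\dim Z$. By (2) and (3) it depends only on the $\asymp$-class of $D$. The next definition is that of \cite[Definition 3.6]{GL}, applied to an arbitrary divisor.

\begin{defi}
Let $X$ be $\Q$-factorial and $D$ pseudo-effective. For a resolution $\mu\colon W\to X$, let $E_\mu$ be the reduced exceptional divisor. Put
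\[\wt\tau(D)=\max_\mu\tau(\mu^*D+E_\mu).\]
We say that $D$ is \emph{nondegenerate} if $\wt\tau(D)=\dim X$.
\end{defi}

\begin{lem}\label{tau}
Let $X$ and $D$ be as above.
\begin{enumerate}
\item On every sufficiently high resolution, the reduction map of $\mu^*D+E_\mu$ is a morphism with base of dimension $\wt\tau(D)$.
\item $D$ is nondegenerate if and only if there is a closed set $\Xi\subset X$ of codimension at least two such that $D\cdot C>0$ for every curve $C$ through a very general point with $C\cap\Xi=\emptyset$.
\item If $D$ is nondegenerate, so is every $D'\succeq D$, and so is the pushforward of $D$ by a birational contraction to a $\Q$-factorial variety.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we argue as in \cite[Lemma 3.8]{GL}. Let $\mu_0$ attain the maximum, and let $\mu$ dominate $\mu_0$ and resolve the corresponding reduction map $f$. Since $\mu^*D+E_\mu\succeq\mu_0^*D+E_{\mu_0}$, the map $f$ has property (2) of Theorem \ref{red} for $\mu^*D+E_\mu$. So it factors through the reduction map of that divisor. By maximality the two maps are birationally equivalent.

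On a curve through a very general point, $\mu^*D+E_\mu$ has degree zero exactly when $\mu^*D$ has degree zero and the curve misses $E_\mu$. This proves (2): given $\mu$ take $\Xi=\mu(E_\mu)$, and given $\Xi$ take $\mu$ with $\mu^{-1}(\Xi)\subset E_\mu$. Part (3) follows from (2), since the inverse of a birational contraction is an open immersion off a set of codimension two.
\end{proof}

We need a rational form of Lehmann's descent theorem.

\begin{lem}\label{descent}
Let $f\colon W\to Z$ be a fibration with $W$ smooth. Let $L$ be a pseudo-effective $\R$-divisor with $\nu(L|_F)=0$ on a very general fibre. After replacing $W$ and $Z$ by higher smooth models and $L$ by its pullback, we have
\[L\equiv f^*L_Z+G,\qquad L_Z\text{ pseudo-effective},\qquad 0\le G\le N_\sigma(L).\]
If $L$ is a $\Q$-divisor, $L_Z$ and $G$ may be taken to be $\Q$-divisors.
\end{lem}

\begin{proof}
The class $P_\sigma(L)|_F$ lies in the closed movable cone and has numerical dimension zero, so it is zero. By \cite[Theorem 1.3]{Leh15}, if a pseudo-effective divisor is numerically trivial on the general fibre, then on suitable birational models its positive part is numerically equivalent to the positive part of a pullback from the base. Apply this to $P_\sigma(L)$ and push forward to $W$. We find that $P_\sigma(L)$ is numerically equivalent to a vertical $\R$-divisor. Hence $L\equiv\Lambda$ for a divisor $\Lambda$ with effective horizontal part. If $L$ is rational, the divisors in its class supported on $\Supp\Lambda$ form a rational affine space, so we may take $\Lambda$ rational.

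Pass to an equidimensional model of $f$ with normal source and smooth base. For a prime divisor $S\subset Z$, let $l_S$ be the largest number such that $\Lambda-l_Sf^*S$ is effective along all prime divisors with image $S$. Put $L_Z=\sum l_SS$ and $G=\Lambda-f^*L_Z\ge0$. Now resolve the source, and write $G=G_h+G_v$ for the horizontal and vertical parts.

On a very general fibre, $G$ and $N_\sigma(L)$ restrict to effective divisors in the class of $L|_F$. By Lemma \ref{sigma}(5) these coincide, so $G_h\le N_\sigma(L)$. Choose $A$ ample with $L_Z+A$ ample. Lemma \ref{sigma}(6) gives
\[G_v\le N_\sigma(L-G_h+f^*A)\le N_\sigma(L-G_h)=N_\sigma(L)-G_h.\]
Thus $G\le N_\sigma(L)$. Therefore $f^*L_Z\equiv L-G$ is pseudo-effective, and so is $L_Z$.
\end{proof}

We shall prove the following statement by induction on $n$. It is trivial for $n=0$.
\begin{quote}
$(\NV_n)$ If $(X,\Delta)$ and $L$ are as in Theorem \ref{main} and $\dim X\le n$, then $K_X+\Delta+L$ is num-effective.
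\end{quote}

\begin{prop}\label{easy}
Let $D=K_X+\Delta+L$ be as in Theorem \ref{main}, with $\dim X=n$.
\begin{enumerate}
\item If $D$ is nondegenerate and num-effective, then it is big.
\item If $\NV_{n-1}$ holds and $\wt\tau(D)<n$, then $D$ is num-effective.
\item If $\NV_{n-1}$ holds, $D$ is nondegenerate and $\kappa(K_X+\Delta)>0$, then $D$ is big.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $D\equiv E\ge0$ and choose $\epsilon>0$ with $(X,\Delta+\epsilon E)$ klt. Then $K_X+\Delta+\epsilon E\asymp D$. On a good minimal model this divisor is semiample and nondegenerate. If it were not big, general complete intersection curves in the fibres of its Iitaka fibration would contradict Lemma \ref{tau}(2).

For (2) and (3), given a log resolution $\mu\colon W\to X$, choose a klt boundary $\Delta_W$ such that $K_W+\Delta_W-\mu^*(K_X+\Delta)$ is effective with support $E_\mu$. Put $D_W=K_W+\Delta_W+\mu^*L$. Then $D_W\asymp\mu^*D+E_\mu$ and $\mu_*D_W=D$.

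(2) By Lemma \ref{tau}(1) there is a fibration $f\colon W\to Z$ with $\dim Z<n$ and $\nu(D_W|_F)=0$, and this persists on higher models. Both $K_W+\Delta_W$ and $\mu^*L$ then have numerical dimension zero on $F$. By Lemma \ref{descent} we may assume that $\mu^*L\equiv f^*L_Z+G$.

Let $(W',\Delta')$ be a good minimal model of $(W,\Delta_W)$ over $Z$, and let $g\colon W'\to Z'$ be the associated fibration over $Z$. The map $Z'\to Z$ is birational. By Ambro's canonical bundle formula \cite[Theorem 0.2]{Amb05}, $K_{W'}+\Delta'\sim_\Q g^*(K_{Z'}+\Delta_{Z'})$ with $(Z',\Delta_{Z'})$ klt. The divisor $K_{Z'}+\Delta_{Z'}$ is pseudo-effective, so $K_{Z'}+\Delta_{Z'}+L_Z$ is num-effective on a small $\Q$-factorialisation, by $\NV_{n-1}$. On a common resolution, $D_W$ is numerically the pullback of this divisor plus an effective $\Q$-divisor. Now push forward to $X$.

(3) Take $W$ so high that $D_W$ is positive on all curves through a very general point and the Iitaka fibration $f$ of $K_W+\Delta_W$ is a morphism. On a very general fibre, $D_W$ is nondegenerate, and hence big by $\NV_{n-1}$ and (1). Since $D_W\succeq K_W+\Delta_W\succeq f^*A$ with $A$ ample, Lemma \ref{big} shows that $D_W$ is big.
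\end{proof}

\section{Seshadri constants and jets}\label{s4}

For a nef divisor $M$ and a smooth point $y$, let $\varepsilon(M;y)=\inf_{C\ni y}M\cdot C/\mult_yC$. We use the standard facts in \cite[Section 5.1]{Laz}. In particular, $M^{\dim V}\cdot V\ge\varepsilon(M;y)^{\dim V}$ whenever $y\in V$. If $M$ is ample, the constant is largest at very general points and is computed by separation of jets.

\subsection{A lower bound independent of the index}

For a $\Q$-divisor $Q$ on a normal variety put
\[\partial Q=\sum_S\Bigl(1-\frac1{e_S}\Bigr)S,\]
where $e_S$ is the denominator of the coefficient of $S$ in $Q$. Then $\lceil Q\rceil\le Q+\partial Q$. The next lemma is in the spirit of the adjunction results of \cite[Section 3]{Bir19}.

\begin{lem}\label{subadj}
Let $Y$ be normal, and let $Q$ and $\Gamma\ge\partial Q$ be $\Q$-divisors with $Q$ and $K_Y+\Gamma$ both $\Q$-Cartier. Let $V\not\subset\Supp Q$ be a subvariety of positive dimension. Suppose that near the generic point of $V$ the pair $(Y,\Gamma)$ is lc with exactly one lc place, whose centre is $V$. Then for every ample $\Q$-divisor $M$ on the normalisation $V^\nu$ there is $B_V\ge\partial(Q|_{V^\nu})$ with
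\[K_{V^\nu}+B_V\sim_\Q(K_Y+\Gamma)|_{V^\nu}+M.\]
\end{lem}

\begin{proof}
We recall Kawamata's subadjunction \cite{Kaw98}, \cite[Section 8.6]{Kol}. Let $T$ be the lc place on a log resolution, let $K_T+\Gamma_T$ be given by adjunction, and let $g\colon T\to V^\nu$ be the induced fibration. For a prime divisor $S\subset V^\nu$, let $t_S$ be the largest $t$ such that $(T,\Gamma_T+tg^*S)$ is sub-lc over the generic point of $S$. Then
\[(K_Y+\Gamma)|_{V^\nu}\sim_\Q K_{V^\nu}+\sum_S(1-t_S)S+J,\]
where $J$ is the pushforward of a nef $\Q$-divisor from a birational model. Moreover $t_S\le1$. This last inequality is local on $Y$ and follows from $\Gamma\ge0$. Since $J+M$ is $\Q$-linearly equivalent to an effective divisor, it suffices to prove that $t_S\le1/e$, where $e$ is the denominator of the coefficient $a$ of $S$ in $Q|_{V^\nu}$.

Shrink $Y$ around the image of the generic point of $S$, so that $mQ=\operatorname{div}(\phi)$ for some $m$. Let $\pi\colon Y^*\to Y$ be the normalisation in $\mathbb C(Y)(\phi^{1/m})$. Its ramification index over a prime divisor is the denominator of the corresponding coefficient of $Q$. Hence $\pi^*(K_Y+\Gamma)=K_{Y^*}+\Gamma^*$ with $\Gamma^*\ge0$.

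The map $\pi$ is \'etale over the generic point of $V$. So a component $V^*$ of $\pi^{-1}(V)$ is the centre of a unique lc place $T^*$, birational to $T\times_VV^*$, and $(T^*,\Gamma_{T^*})$ is a crepant pullback of $(T,\Gamma_T)$. Let $S^*$ be a prime divisor over $S$ on the normalisation of $V^*$, with ramification index $r$. Crepant pullback preserves the sub-lc property, so $rt_S\le t_{S^*}\le1$. Finally $ra=\ord_{S^*}(\phi^{1/m}|_{V^*})$ is an integer, so $r\ge e$.
\end{proof}

\begin{prop}\label{seshadri}
For each $N$ there is $c>0$ with the following property. Let $Y$ be normal of dimension at most $N$, with $K_Y+B\sim_\Q0$ for some $B\ge0$. Let $M$ be a nef $\Q$-divisor and $Q$ an integral $\Q$-Cartier Weil divisor, with $Q$ and $M-Q$ pseudo-effective. Suppose that every subvariety $V\subset Y$ of positive dimension through a very general point, including $Y$ itself, satisfies one of the following:
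\begin{itemize}
\item[(a)] $M^{\dim V}\cdot V\ge1$;
\item[(b)] on a resolution $\wt V$, the divisor $K_{\wt V}$ is pseudo-effective and $K_{\wt V}+Q|_{\wt V}$ is big.
\end{itemize}
Then $\varepsilon(M;y)\ge c$ at a very general point $y$.
\end{prop}

\begin{proof}
Adding an ample divisor to $M$ preserves the hypotheses, so by passing to a limit we may assume that $M$ is ample. For the induction we allow $Q$ to be a $\Q$-Cartier $\Q$-divisor, and we replace the hypothesis on $B$ by
\[B\ge\partial Q,\qquad K_Y+B\sim_\Q\lambda M,\qquad\lambda\in\Q_{\ge0}.\]
By induction on $d=\dim Y\ge1$, we find a bound depending only on $d$ and $\lambda$.

\emph{Step 1: the volume.} Suppose that $Y$ satisfies (b), and let $\rho\colon\wt Y\to Y$ be a resolution. Theorem \ref{birkar} applies to $K_{\wt Y}+\lceil\rho^*Q\rceil$. The pushforward of this divisor is $K_Y+\lceil Q\rceil\le K_Y+B+Q$. Therefore
\[m_d^{-d}\le\vol(\lambda M+Q)\le(\lambda+1)^dM^d.\]
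So in both cases (a) and (b) there is a rational $\beta=\beta(d,\lambda)>0$ with $M^d>((d+1)\beta)^d$. This settles the case $d=1$.

\emph{Step 2: a base component.} We use the argument of \cite{EKL}. Take $k$ large and divisible, put $b=k\beta$, and let $S_i(y)=H^0(\OO_Y(kM)\otimes\mathfrak m_y^i)$. Over a smooth affine open set $U$, the spaces $S_i(y)$ with $i\le(d+1)b$ form nonzero subbundles $S_i$ of the trivial bundle. We regard their sections as sections on $U\times Y$. A derivative in the direction of $U$ takes a section of $S_i$ to a section of $S_{i-1}$.

For $1\le j\le d+1$, choose an irreducible component $\mathcal V_j$ of the common zero set of $S_{jb}$ in $U\times Y$, so that $\mathcal V_1$ contains the diagonal and $\mathcal V_j\subset\mathcal V_{j+1}$. Their dimensions lie between $d$ and $2d-1$. Hence $\mathcal V_j=\mathcal V_{j+1}=:\mathcal V$ for some $j$. All $U$-derivatives of order at most $b$ of a section of $S_{(j+1)b}$ vanish on $\mathcal V$. Since $\mathcal V$ dominates $Y$, the $U$-directions span its normal space at a general point. Thus these sections have multiplicity at least $b$ along $\mathcal V$.

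Let $y$ be very general and let $V$ be a component of $\mathcal V_y$ through $y$. Then $V\ne Y$ is a component of the base locus of the linear system $\Lambda=|S_{(j+1)b}(y)|$, and all members of $\Lambda$ have multiplicity at least $b$ along $V$. A curve through a general point $z\in V$ either lies in $V$ or meets some member of $\Lambda$ properly. Hence
\begin{equation}\label{min}
\varepsilon(M;z)\ge\min\{\beta,\ \varepsilon(M|_{V^\nu};z)\},
\end{equation}
where the second term is omitted if $V$ is a point. We may therefore assume that $\dim V>0$.

\emph{Step 3: adjunction.} At the generic point of $V$, the variety $Y$ is smooth and $B=Q=0$. The base ideal of $\Lambda$ is primary to the maximal ideal there, and its lc threshold $\gamma$ is at most $d/b$. Take $\gamma$ times the average of many general members of $\Lambda$. This divisor is $\Q$-linearly equivalent to $\gamma kM$, with $\gamma k\le d/\beta$. Near the generic point of $V$ it is lc and has $V$ as its only lc centre. The usual tie-breaking \cite[Section 8.7]{Kol}, carried out at that point, gives an effective $\Gamma\sim_\Q(d/\beta+1)M$ such that Lemma \ref{subadj} applies to $(Y,B+\Gamma)$ and $V$. We obtain
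\[B_V\ge\partial(Q|_{V^\nu}),\qquad K_{V^\nu}+B_V\sim_\Q(\lambda+d/\beta+2)M|_{V^\nu}.\]
The other hypotheses pass to $V^\nu$ because $V$ contains the very general point $y$. Induction and \eqref{min} finish the proof.
\end{proof}

\subsection{The Frobenius comparison}

For a divisor $H$ on a variety $X$, write $H_1,H_2$ for its pullbacks to $X\times X$. Given a Cartier divisor $P$, a $\Q$-Cartier divisor $H$ and an integer $q>0$, put
\begin{equation}\label{bundle}
\Pi=\mathbb P_{X\times X}(\OO(P_1)\oplus\OO(P_2)),\qquad M=H_1+H_2+q\xi,
\end{equation}
where $\Pi$ parametrises quotients and $\xi$ is a tautological divisor. There are disjoint sections $B_1,B_2$ with $\xi\sim B_i+P_i$. For a resolution $W\to X$, let $\Pi_W$ be the induced bundle over $W\times W$.

The next proposition is a version of the comparison in \cite[Section 9]{LA} and \cite{GA}, and the method of proof is theirs. See \cite[Theorem 4.3]{HJL} for a variant that avoids Frobenius. We give a full proof of the form we need.

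\begin{prop}\label{frob}
Let $X$ be a canonical variety of dimension $n$ with $K_X\sim_\Q0$. Suppose that $H$ is big and that $P$ and $H-qP$ are pseudo-effective. Let $(\bar X,\bar H)$ be the ample model of $H$ and put $v=\bar H^n$. Let $e>0$ be a rational number less than $\varepsilon(\bar H;x)$ for very general $x$. Suppose that $kH$ is Cartier and that $|kM|$ separates $s$-jets at a general point of $\Pi$, where $s\ge1$. Then
\[1\le(3b)^nv+\frac{2bv}{e^{n-1}},\qquad\text{where } b=\frac{(2n+1)k}{s}.\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction modulo $p$.} Let $W$ be a common resolution of $X$ and $\bar X$, and let $h$ be the pullback of $\bar H$. Since $X\dashrightarrow\bar X$ is a birational contraction,
\[H\cdot h^{n-1}=v,\qquad 0\le qP\cdot h^{n-1}\le v,\qquad K_W\cdot h^{n-1}=0.\]
Let $C$ be the intersection of $n-1$ general members of $|mh|$, with $m$ large and divisible. It lies in the locus where $W\to\bar X$ is an isomorphism. As $\bar X$ is not uniruled, $\Omega_W|_C$ is nef \cite[Corollary 8.6]{Miy}. Fix a rational $\eta>0$. The $\Q$-twisted bundle $\Omega_W|_C\langle\eta h\rangle$ is then ample.

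Choose a very general point $z\in\Pi_W$, lying over $(x_1,x_2)$. Finitely many sections of $kM$ separate $s$-jets at $z$. On the blow-up of $W$ at $x_2$, with exceptional divisor $E$, the divisor $h-eE$ is semiample. All these data and properties spread out over a finitely generated ring. We may therefore assume that they are given over $\overline{\mathbb F}_p$, with $p$ arbitrarily large and with $k,s,m,\eta$ fixed.

Let $r$ be the least multiple of $k$ with $r\ge bp$. Taking products of sections shows that $|rM|$ separates $(2n+1)p$-jets at $z$. With $\Fr$ the absolute Frobenius of $W$, define bundles of rank $p^n$ by
\[\EE_1=\Fr_*\OO_W(rH),\qquad\EE_2=\Fr_*\OO_W(rH+rqP).\]

\emph{Step 2: two estimates.} The bundle $\Fr^*\EE_1$ has a filtration with quotients $T^l\otimes\OO_W(rH)$, for $0\le l\le l_0=n(p-1)$. Here $T^l$ is the degree $l$ part of the symmetric algebra of $\Omega_W$ modulo $p$-th powers of $1$-forms; see \cite{Sun}. Multiplication gives perfect pairings $T^l\otimes T^{l_0-l}\to\omega_W^{p-1}$. Since $K_W\cdot C=0$, the degrees of the $T^l$ on $C$ sum to zero. Thus
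\begin{equation}\label{degree}
c_1(\EE_1)\cdot h^{n-1}=p^{n-1}rv.
\end{equation}

Tensor products of nef bundles are nef in every characteristic \cite{Bar}. So each quotient line bundle of $T^l|_C$ has degree at least $-l\eta\,h\cdot C$. By the pairing, each line subbundle of $T^l|_C$ has degree at most $np\eta\,h\cdot C$. Put
\[\mathcal G_l=T^l\otimes\OO_W(2rH+rqP),\qquad a=3r+np\eta.\]
Line subbundles of $\mathcal G_l|_C$ have degree at most $a\,h\cdot C=am^{n-1}v$. Consequently $h^0(C,\mathcal G_l(-jmh))$ vanishes for $j>a/m$, and it is at most $(am^{n-1}v+1)\operatorname{rk}\mathcal G_l$ for all $j\ge0$.

By the projection formula, $h^0(\EE_1\otimes\EE_2)\le\sum_lh^0(W,\mathcal G_l)$. Filter the sections of $\mathcal G_l$ by their order of vanishing along $C$, whose conormal bundle is $\OO_C(-mh)^{\oplus(n-1)}$. We obtain
\begin{equation}\label{sections}
h^0(\EE_1\otimes\EE_2)\le p^n(a/m+1)^{n-1}(am^{n-1}v+1).
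\end{equation}

\emph{Step 3: a determinant.} We have
\[H^0(\Pi_W,rM)=\bigoplus_{j=0}^{rq}H^0(rH+jP)\otimes H^0(rH+(rq-j)P).\]
This space surjects onto $\OO_{\Pi_W,z}/\mathfrak m_z^{[p]}$, where $\mathfrak m^{[p]}$ denotes the ideal generated by $p$-th powers. Trivialise the line bundles near $x_1$ and $x_2$ so that the resulting fibre coordinate $u$ equals $1$ at $z$. The quotient ring is then $R[u]/(u^p-1)$, with $R=\OO_{W\times W}/\mathfrak m_{(x_1,x_2)}^{[p]}$, and the $j$-th summand maps into $Ru^j$. Hence the summands with $j=pi$ surject onto $R$. These summands are
\[H^0(\EE_1(iP))\otimes H^0(\EE_2(-iP)),\qquad0\le i\le rq/p,\]
and $R$ is the fibre of $\EE_1\boxtimes\EE_2$ at $(x_1,x_2)$. (The twist of scalars by Frobenius is harmless over a perfect field.)

Choose $p^{2n}$ pure tensors $\alpha_t\otimes\beta_t$, with indices $i_t$, whose values form a basis of this fibre. Write $\EE_2|_{x_2}$ for the fibre of $\EE_2$ at $x_2$. The sections $\alpha_t\otimes\beta_t(x_2)$ define a map of bundles on $W$,
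\[\Phi\colon\bigoplus_t\OO_W(-i_tP)\longrightarrow\EE_1\otimes(\EE_2|_{x_2}),\]
which is an isomorphism at $x_1$. Let $G$ be the divisor of $\det\Phi$. Its class is $p^nc_1(\EE_1)+\sum_ti_tP$, so \eqref{degree} gives $G\cdot h^{n-1}\le2p^{2n-1}rv$.

At $x_2$, the image of $\Phi$ is spanned by the values of the global sections $\alpha_t\otimes\beta_t$ of $\EE_1(iP)\otimes\EE_2(-iP)=\EE_1\otimes\EE_2$. So $\Phi$ has rank at most $h^0(\EE_1\otimes\EE_2)$ there. Since $h-eE$ is nef,
\[p^{2n}-h^0(\EE_1\otimes\EE_2)\le\mult_{x_2}G\le\frac{G\cdot h^{n-1}}{e^{n-1}}\le\frac{2p^{2n-1}rv}{e^{n-1}}.\]
Divide by $p^{2n}$, use \eqref{sections} and let $p\to\infty$. As $r/p\to b$, we get $1-(3b+n\eta)^nv\le2bv/e^{n-1}$. Finally let $\eta\to0$.
\end{proof}

\section{Applications to minimal models}\label{s5}

We first treat terminal Calabi--Yau varieties. We then complete the induction and prove the results of the introduction.

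\subsection{Terminal Calabi--Yau varieties}

In this subsection we assume $\NV_{n-1}$. Let $X$ be a $\Q$-factorial terminal variety of dimension $n$ with $K_X\sim_\Q0$. Let $P$ be a nondegenerate pseudo-effective Cartier divisor such that
\begin{equation}\label{irr}
\sigma_E(P)\text{ is zero or irrational for every prime divisor }E\subset X.
\end{equation}
Our aim is to show that $P$ is big.

For every resolution $\mu\colon W\to X$, the divisor $K_W$ is $\Q$-linearly equivalent to an effective divisor with support $E_\mu$. So we can fix $W$ such that $K_W+P$ is positive on all curves through a very general point. We keep the notation \eqref{bundle} and put $B=B_1+B_2$. Then $(\Pi,B)$ is plt and $K_\Pi+B\sim_\Q0$.

\begin{lem}\label{subvar}
\leavevmode
\begin{enumerate}
\item If $V\to W$ is moving, then $K_V$ is pseudo-effective and $K_V+P$ is nondegenerate. If $\dim V<n$, then $K_V+P$ is big.
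\item If $V\to\Pi_W$ and the composite $V\to W\times W$ are both moving, then $K_V$ is pseudo-effective and $K_V+\xi$ is big.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\kappa(W)=0$, Lemma \ref{moving} gives $\kappa(V)\ge0$ for every moving map from $V$ to $W$ or to $W\times W$. In (1) it also shows that $K_V+P$ is positive on all curves through a very general point. The last assertion of (1) then follows from $\NV_{n-1}$ and Proposition \ref{easy}(1).

For (2) we may pass to higher models of $V$. Assume that the Iitaka fibration of $K_V+B$ is a morphism, with very general fibre $G$. Then $\kappa(K_G+B)=0$, and so $\kappa(G)=0$. We have $K_V+\xi\succeq K_V+B$ and $\xi\succeq P_1$. By Lemma \ref{big}(1) it suffices to show that $K_G+P_1$ is big.

We claim that both projections $G\to W$ are generically finite onto their images. Let $G\to T\to W$ be the Stein factorisation of the first, with $G$ and $T$ replaced by smooth models. Let $G'$ be a very general fibre of $G\to T$. The map $T\to W$ and the second projection $G'\to W$ are moving, so $\kappa(T)\ge0$ and $\kappa(G')\ge0$. On $G'$ we have $P_1\sim0$, hence $B_1\sim B_2+P_2$, hence $B\succeq P_2$. By (1), $K_{G'}+\epsilon B$ is nondegenerate for rational $\epsilon>0$. It is therefore big, by Proposition \ref{easy}(1). For small $\epsilon$, Theorem \ref{iitaka} gives
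\[0=\kappa(K_G+B)\ge\kappa(K_G+\epsilon B)\ge\dim G'.\]
The same argument applies to the second projection, and the claim follows.

If $\dim G<n$ we conclude by (1). Suppose that $\dim G=n$. Let $g=(g_1,g_2)\colon S\to W\times W$ be a resolution of the image of $G$ as in Lemma \ref{moving}(1). Then $\kappa(S)=0$, and it suffices to prove that $K_S+P_1$ is big. Let $S_0$ be a good minimal model of $S$, so that $K_{S_0}\sim_\Q0$. The ramification divisors of $g_1$ and $g_2$ lie in the support of a pluricanonical divisor, so they are contracted by $S\dashrightarrow S_0$. Away from them,
\[g^*T_{W\times W}/T_S\cong g_2^*T_W\cong T_S.\]
The sections of the normal sheaf thus give vector fields on $S_0$ off a set of codimension two. They extend to $S_0$ and generically span its tangent sheaf. Hence $\mathrm{Aut}^0(S_0)$ has an open orbit. As $S_0$ is not uniruled, this group is an abelian variety, and therefore so is $S_0$.

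On an abelian variety every pseudo-effective $\Q$-divisor is num-effective. The pushforward of $K_S+P_1$ to $S_0$ is nondegenerate, by (1) and Lemma \ref{tau}(3), so it is big by Proposition \ref{easy}(1). Lemma \ref{big}(2) finishes the proof.
\end{proof}

We must transfer Lemma \ref{subvar} to other birational models, and this is where \eqref{irr} is used. Let $\psi\colon Y\to Y'$ be a resolution of a $\Q$-factorial variety. For a $\Q$-divisor $D$ on $Y$ put $D^+=\psi^*\psi_*D$. This operation is linear and preserves pseudo-effectivity.

\begin{lem}\label{compare}
If $D$ is pseudo-effective, then $D^+\ge P_\sigma(D)$. If $D$ is the pullback of $P$ by a surjective morphism $Y\to W$, then $D\preceq D^++F$ for an effective divisor $F$ whose image in $X$ has codimension at least two.
\end{lem}

\begin{proof}
Write $D+F_2=D^++F_1$ with $F_1,F_2$ effective and $\psi$-exceptional. Lemma \ref{sigma} gives
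\[F_1\le N_\sigma(D^++F_1)\le N_\sigma(D)+F_2,\]
which is the first assertion.

For the second, let $F$ be the sum of those components of $N_\sigma(D)$ whose image in $X$ has codimension at least two. By Lemma \ref{sigma}(4) and \eqref{irr}, every other component $\Gamma$ has irrational coefficient. The effective divisor $D^+-P_\sigma(D)$ differs from $N_\sigma(D)$ by a $\Q$-divisor. Its coefficient along $\Gamma$ is therefore irrational, and so positive. Thus both $P_\sigma(D)$ and $\Gamma$ are $\preceq D^+$.
\end{proof}

\begin{prop}\label{core}
The divisor $P$ is big.
\end{prop}

\begin{proof}
Suppose not. Let $c\le1$ be a positive rational constant as in Proposition \ref{seshadri} for $N=2n+1$. Take a rational $0<\delta<1$, an integer $q\ge(c\delta)^{-2n}$ and an ample divisor $A$. Since $\vol(qP)=0$, there is a rational $t>0$ such that $H=qP+tA$ satisfies
\[\delta^n\le\vol(H)\le2\delta^n.\]

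\emph{Step 1: the Seshadri constant on $X$.} A small multiple of $H$ is $\Q$-linearly equivalent to the log canonical divisor of a klt pair. So $H$ has a $\Q$-factorial minimal model $X'$, on which its transform $H'$ is big and semiample. We apply Proposition \ref{seshadri} to $X'$ and $H'/\delta$, with $Q$ the transform of $P$.

The variety $X'$ satisfies (a). On a common resolution $Y$ of $W$ and $X'$, the pullback of $Q$ is $P^+$, and Lemma \ref{compare} gives $P\preceq P^++K_Y$. Hence $K_V+P\preceq K_V+P^+$ for every moving $V\to Y$. By Lemma \ref{subvar}(1), all proper subvarieties through a very general point satisfy (b). Therefore
\begin{equation}\label{sesh1}
\varepsilon(H';x)\ge c\delta\quad\text{for very general }x.
\end{equation}
The same bound holds for $H'_1+H'_2$ on $X'\times X'$, as one sees by projecting a curve to a factor on which it is not constant.

\emph{Step 2: a minimal model of $M$.} The divisor $M=H_1+H_2+q\xi$ on $\Pi$ is big. Choose a rational $\eta>0$ with $H-\eta P$ big. For $i=1,2$, the divisor $M+\eta B$ is $\Q$-linearly equivalent to $(q+2\eta)B_i$ plus the pullback of an effective divisor on $X\times X$. So there is an effective $G\sim_\Q M+\eta B$ containing neither $B_1$ nor $B_2$. For small rational $\gamma>0$, the pair $(\Pi,(1-\gamma\eta)B+\gamma G)$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $\gamma M$.

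Hence $M$ has a $\Q$-factorial minimal model $\Pi'$. Denote transforms on $\Pi'$ by primes. Then $M'$ is big and semiample, $K_{\Pi'}+B'\sim_\Q0$, and both $\xi'$ and $M'-\xi'$ are pseudo-effective. Let $Y$ be a common resolution of $\Pi_W$ and $\Pi'$ that also maps to $X'\times X'$. From now on $(\cdot)^+$ refers to $Y\to\Pi'$. Thus $\xi^+$ is the pullback of $\xi'$, and $M^+=P_\sigma(M)$ is the pullback of $M'$.

\emph{Step 3: the Seshadri constant on $\Pi'$.} We check (a) or (b) for $M'$ and $Q=\xi'$. Let $V\subset Y$ be a subvariety through a very general point, with image $S\subset X'\times X'$ of dimension $d$.

Suppose first that $\dim V=d+1$. Let $h$ be the pullback of $H'_1+H'_2$ to $Y$. Since $h$ is nef and $M-h$ is pseudo-effective, $N_\sigma(M)\le N_\sigma(M-h)$. So $M^+-h$ is pseudo-effective. For both $i=1,2$, the divisor $M$ is $\Q$-linearly equivalent to $qB_i$ plus a vertical effective divisor. Hence $N_\sigma(M)$ is vertical, and $M^+$ has degree $q$ on a general fibre of $V\to S$. As $M^+$ and $h$ are nef, Step 1 gives
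\[(M^+)^{d+1}\cdot V\ge M^+\cdot h^d\cdot V=q\,(H'_1+H'_2)^d\cdot S\ge q(c\delta)^d\ge1.\]
This is (a).

Suppose now that $\dim V=d$. On $Y$ we have $N_\sigma(\xi)\le B_i+N_\sigma(P_i)$ for $i=1,2$. The pullbacks of $B_1$ and $B_2$ are disjoint, so $N_\sigma(\xi)\le N_\sigma(P_1)+N_\sigma(P_2)$. Also $P_i^+\preceq\xi^+$. Lemma \ref{compare} therefore gives
\[\xi\preceq\xi^++P_1+P_2\preceq\xi^++F_1+F_2,\]
where $F_i\ge0$ maps to a set of codimension at least two in the $i$-th factor $X$. Choose a resolution $W'$ of $X$, dominating $W$, on which the preimages of these two sets lie in the exceptional divisor. On a higher model of $Y$ we then have $F_1+F_2\preceq K_{W'\times W'}$. These choices do not depend on $V$. A suitable resolution $\wt V$ has a moving map to $W'\times W'$, so Lemma \ref{moving} gives $K_{\wt V}+\xi\preceq K_{\wt V}+\xi^+$. By Lemma \ref{subvar}(2), $V$ satisfies (b).

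Proposition \ref{seshadri} now gives $\varepsilon(M';z)\ge c$ for very general $z$.

\emph{Step 4: the contradiction.} The Seshadri constants of $H'$ and $M'$ at very general points equal those on their ample models. So for some sufficiently divisible $k$, the system $|kM|$ separates $s$-jets at a general point, with $s\ge ck/2$. By \eqref{sesh1}, Proposition \ref{frob} applies with $e=c\delta/2$, with $v\le2\delta^n$, and with $b\le b_0:=2(2n+1)/c$. It yields
\[1\le2(3b_0\delta)^n+4b_0(2/c)^{n-1}\delta.\]
The constants $b_0$ and $c$ depend only on $n$, so this is false for small $\delta$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{nv}
The statement $\NV_n$ holds for every $n$.
\end{thm}

\begin{proof}
Assume $\NV_{n-1}$, and let $D=K_X+\Delta+L$ with $\dim X=n$.

\emph{Step 1: the case $\Delta=0$ and $K_X\sim_\Q0$.} The index one cover of $X$ is canonical. Since num-effectivity is preserved by pushforward, we may replace $X$ by a $\Q$-factorial terminalisation of this cover. Let $G=\sum\sigma_E(L)E$, where the sum is over the prime divisors $E\subset X$ with $\sigma_E(L)\in\Q$. Apply Lemma \ref{sigma}(2) and (3) on a resolution. It shows that $L-G$ is pseudo-effective and that a Cartier multiple $P$ of $L-G$ satisfies \eqref{irr}. If $\wt\tau(P)<n$, then $P$ is num-effective by Proposition \ref{easy}(2). Otherwise it is big by Proposition \ref{core}. In both cases $L$ is num-effective.

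\emph{Step 2: reduction to Calabi--Yau pairs.} In general, by Proposition \ref{easy}(2), it suffices to prove that a nondegenerate $D$ is big. By Theorem \ref{gmm} and Proposition \ref{easy}(3) we may assume that $\kappa(K_X+\Delta)=0$. By Lemmas \ref{tau}(3) and \ref{big}(2) we may replace $(X,\Delta)$ by a good minimal model. Thus $K_X+\Delta\sim_\Q0$ and $L$ is nondegenerate.

\emph{Step 3: we show that $\Delta\preceq L$.} We use a Mori fibre space, as in \cite[Section 8]{DHP}. Fix $m>0$ with $mL$ integral, and suppose that $L-\epsilon\Delta$ is not pseudo-effective for some rational $\epsilon>0$. Choose an effective $G\sim_\Q L+A$, with $A$ ample and so small that $G-\epsilon\Delta$ is not pseudo-effective. For small $\gamma>0$, the pair $(X,(1-\gamma\epsilon)\Delta+\gamma G)$ is klt, with log canonical divisor $\Q$-linearly equivalent to $\gamma(G-\epsilon\Delta)$. A minimal model program for it ends with a Mori fibre space $X'\to T$.

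The divisor $\epsilon\Delta'-G'$ is ample over $T$, and hence so is $\Delta'\sim_\Q-K_{X'}$. The pairs $(X',\Delta')$ and $(X,\Delta)$ have the same discrepancies. So a general fibre is an $\epsilon_0$-lc Fano variety, with $\epsilon_0>0$ independent of $\epsilon$. Such varieties are bounded \cite[Theorem 1.1]{Bir21}. A very general fibre therefore carries a very ample system whose complete intersection curves $C$ satisfy $\Delta'\cdot C\le C_0$, with $C_0$ independent of $\epsilon$. A very general such curve misses the singular locus of $X'$ and the set $\Xi$ of Lemma \ref{tau}(2) for $L'$. Hence
\[\frac1m\le L'\cdot C\le G'\cdot C<\epsilon\,\Delta'\cdot C\le\epsilon C_0.\]
It follows that $L-\epsilon\Delta$ is pseudo-effective for small $\epsilon$.

\emph{Step 4: conclusion.} Write $D=K_X+(1+\epsilon)\Delta+(L-\epsilon\Delta)$, with $(X,(1+\epsilon)\Delta)$ klt and $L-\epsilon\Delta$ pseudo-effective. Repeat Step 2 for this pair. Its log canonical divisor is $\Q$-linearly equivalent to $\epsilon\Delta$. If its Iitaka dimension is zero, the good minimal model therefore contracts all of $\Delta$. So we may assume that $\Delta=0$ and $K_X\sim_\Q0$. Then $D$ is num-effective by Step 1, and big by Proposition \ref{easy}(1).
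\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorems \ref{gmm} and \ref{nv} there are effective $\Q$-divisors $E_0\sim_\Q K_X+\Delta$ and $E_1\equiv K_X+\Delta+2L$. Put $D'=\frac12(E_0+E_1)\equiv D$. For small $\epsilon>0$ the pair $(X,\Delta+\epsilon E_1)$ is klt. Its log canonical divisor is $\Q$-linearly equivalent to $E_0+\epsilon E_1$, which has the same support as $D'$. These two effective divisors have the same Iitaka fibration, numerical dimension and reduction map. The pair has a good minimal model, so \cite[Corollary 3.14 and Theorem 4.3]{GL} give
\[\kappa(D')=\nu(D)=\tau(D).\]
The Iitaka fibration of $D'$ has property (2) of Theorem \ref{red}, so it factors through the reduction map. The bases have the same dimension, and hence the maps are birationally equivalent.

(2) We construct a klt pair whose log canonical divisor is numerically a positive multiple of $D$. Let $\mu\colon W\to X$ be a resolution on which the Iitaka fibration of $D'$ is a morphism $f\colon W\to Z$. Then $\nu(L|_F)=0$, and by Lemma \ref{descent} we may assume that $Z$ is smooth and
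\[\mu^*L\equiv f^*L_Z+G,\qquad 0\le G\le N_\sigma(\mu^*L).\]
Also $\mu^*D\equiv f^*A+G'$, for an ample $\Q$-divisor $A$ and some $G'\ge0$. Let $\eta$ be as in the definition of a klt triple. Choose a rational $s>0$ such that $s\ord_E(G')<\eta A_{X,\Delta}(E)$ for every $E$ over $X$.

For $m$ large and divisible, consider the asymptotic multiplier ideal $\mathcal J=\mathcal J(\|m(L_Z+\frac s2A)\|)$. The sheaf $\mathcal J\otimes\OO_Z(m(L_Z+sA))$ is globally generated. By subadditivity,
\[\ord_S(\mathcal J)\le m\,\sigma_S(L_Z+\tfrac s2A)\le m\,\sigma_S(L_Z)\]
for every divisor $S$ over $Z$; see \cite[Section 11.2]{Laz} for both facts. On a log resolution $\pi\colon Z'\to Z$ of $\mathcal J$ we thus have
\[\pi^*(L_Z+sA)\sim_\Q H+R,\qquad H\text{ semiample},\qquad0\le R\le N_\sigma(\pi^*L_Z).\]
On any smooth model over $W$ that maps to $Z'$, Lemma \ref{sigma}(2) and (4) give $G+R\le N_\sigma(L)$, where all divisors are pulled back. Hence
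\[\ord_E(G+R+sG')<A_{X,\Delta}(E)\quad\text{for every }E\text{ over }X.\]
This condition can be checked on one log resolution. It therefore persists after adding a general member $H'\in|H|_\Q$ with small coefficients. The divisor $G+R+sG'+H'$ is numerically the pullback of $L+sD$. By the negativity lemma, it is the pullback of its pushforward $\Theta$ to $X$. So $(X,\Delta+\Theta)$ is klt, and
\[K_X+\Delta+\Theta\equiv(1+s)D.\]
Theorem \ref{gmm} now proves (2).

(3) Apply \cite[Lemma 4.4]{GL} to $(X,\Delta+\Theta)$ and the given fibration. It provides $f'\colon X'\to Z'$ and a klt pair $(Z',\Delta_{Z'})$ with
\[P_\sigma(\mu^*(K_X+\Delta+\Theta))\sim_\Q P_\sigma(f'^*(K_{Z'}+\Delta_{Z'})).\]
Take $c=1+s$. The pair on $Z'$ has a good minimal model by Theorem \ref{gmm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Curves through a very general point are movable, so $\tau(D)=\dim X$. By Theorem \ref{main}(1), $\kappa(D')=\dim X$.
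\end{proof}

\begin{proof}[Proof of Corollary \ref{CY}]
For the first two assertions, apply Theorem \ref{main} to $(X,\Delta,tL)$ with $t>0$ small and rational.

A Mori dream space has a rational polyhedral effective cone \cite{HK}. Conversely, suppose that $h^1(\OO_X)=0$ and that $\Eff(X)$ is rational polyhedral. Then the cone is generated by effective Cartier divisors $E_1,\dots,E_r$. By \cite[Proposition 2.9]{HK} it suffices to show that $\bigoplus_{a_i\ge0}H^0(\sum a_iE_i)$ is finitely generated. This is the section ring of the tautological divisor $\zeta$ on $Y=\mathbb P(\bigoplus\OO_X(E_i))$. Let $T_i\sim\zeta-E_i$ be the coordinate hyperplanes. The pair $(Y,\Delta+\sum T_i)$ is lc, its log canonical divisor is $\Q$-linearly trivial, and its lc centres dominate $X$. The base locus of $|\zeta|$ does not dominate $X$. So for general $G\in|\zeta|$ and small $\epsilon>0$, the pair $(Y,\Delta+\sum T_i+\epsilon G)$ is lc, with log canonical divisor $\Q$-linearly equivalent to $\epsilon\zeta$. Finite generation follows from Theorem \ref{gmm}.
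\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
If $D\equiv\sum a_iE_i$ with $a_i>0$, then $D\asymp\sum E_i$. Conversely, let $D\asymp D_1$ with $D_1$ rational. Since $D_1\succeq K_X+\Delta$, Theorem \ref{main}(1) applies to a multiple of $D_1$. So on a resolution there is a fibration $f\colon W\to Z$ with $\nu(D|_F)=0$, together with an ample $\Q$-divisor $A$ such that $D-f^*A$ is pseudo-effective. Apply Lemma \ref{descent} to $D-f^*A$. On higher models we get $D\equiv f^*(L_Z+A)+G$, with $L_Z+A$ big and $G\ge0$. Pushing forward to $X$ gives an effective representative of $D$.
\end{proof}

\begin{rem}\label{sharp}
The following standard examples show that the hypotheses of Theorem \ref{main} are needed.
\begin{enumerate}
\item Let $X$ be the blow-up of $\mathbb P^2$ at nine very general points, and let $C\in|-K_X|$. Then $C$ is nef, $\kappa(C)=0$, $\nu(C)=1$ and $h^1(\OO_X)=0$. Taking $\Delta=0$ and $L=2C$ shows that $K_X+\Delta$ must be pseudo-effective. Taking $\Delta=L=C$ shows that klt cannot be weakened to log canonical.
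\item On an abelian surface, a nef class of square zero spanning an irrational ray has no effective representative. So $L$ cannot be an arbitrary $\R$-divisor.
\item A non-torsion divisor of degree zero on an elliptic curve shows that numerical equivalence cannot be replaced by $\Q$-linear equivalence.
\item Pull back Zariski's nef and big, non-semiample divisor on a rational surface \cite[Section 2.3.A]{Laz} to a double cover $X$ of general type with $h^1(\OO_X)=0$. A large multiple has the form $K_X+L$ with $L$ big, and it has no numerically good minimal model. So part (2) of the theorem needs a condition on the singularities of $L$.
\end{enumerate}
Suppose that $(X,\Delta,L)$ is klt and $D$ is pseudo-effective, but $K_X+\Delta$ is not. By the first example, $D$ need not have a numerically good minimal model. We do not know whether it always has a minimal model.
\end{rem}

\end{document}
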